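\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}

\title{Einstein scales and compatible metrics \\ from algebraic conditions on curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moy has shown that an anti-self-dual conformal structure whose Weyl invariants $I$ and $J$ are both non-zero is conformally Einstein precisely when one third-order invariant vanishes. We extend this criterion to torsion-free $(2n,2)$-Grassmannian structures, including quaternionic manifolds, for every $n$. Our hypotheses are algebraic in the Weyl curvature, and for $n=1$ they ask only that $I$ and $J$ do not both vanish. This answers Moy's question of when an algebraic solution of the conformal C-space equation is closed. The hypothesis he suggested, $\wedge^2$-non-degeneracy, is not enough: for each $n\ge2$ we give a symmetric space that is a counterexample.

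We also prove that for $n\ge 2$, under a genericity condition satisfied by generic quaternion-K\"ahler curvature tensors, the existence of a compatible metric is decided by the pointwise values of the Weyl curvature alone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article is about deciding, from the curvature and as few of its derivatives as possible, whether a torsion-free $(2n,2)$-Grassmannian structure (TFG) has an Einstein scale or a compatible metric. For $n=1$ a TFG is an anti-self-dual (ASD) conformal structure. For $n>1$ the real forms include quaternionic manifolds, whose compatible metrics are quaternion-K\"ahler or hyper-K\"ahler. All our results are local.

\subsection*{Einstein scales}
The Cotton tensor of an Einstein scale vanishes. A necessary condition for such a scale to exist is therefore that, in an arbitrary scale, the \emph{conformal C-space equation}
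\begin{equation}\label{cspace}
\nabla_{EA'}\Psi_{BCD}{}^{E}+(2n-1)U_{EA'}\Psi_{BCD}{}^{E}=0
\end{equation}
has a solution $U$, where $\Psi$ is the Weyl curvature. This is a linear algebraic equation for $U$, and its solvability is a third-order condition on the structure. The usual approach to sufficiency in conformal geometry is to solve for $U$ and impose further conditions of fourth order \cite{KNT,GNu,DT,GHV}.

Moy \cite[Theorem 3.4]{Moy} proved that for ASD structures with $I\ne0$ and $J\ne0$ nothing further is needed, so that the obstruction of Bailey and Eastwood \cite{BE90} is the only one. For $n>1$ he assumed a condition called $\wedge^2$-non-degeneracy, and showed that a \emph{closed} solution gives an Einstein scale \cite[Proposition 8.7]{Moy}. Closedness is again of fourth order. He asked whether it follows automatically, and suggested that $\wedge^2$-non-degeneracy should be the relevant hypothesis.

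Our main result, Theorem \ref{main}, gives the third-order criterion in every dimension. Regard $\Psi$ as a cubic vector field on each fibre of the rank $2n$ bundle $S$. If this field is Hamiltonian, as it must be when there is a compatible metric, we need only that its quartic Hamiltonian has no point of multiplicity three or more. The theorem also covers a Zariski open set of general $\Psi$ and, on quaternionic manifolds, a further class. In \S\ref{examples} we show that for every $n\ge2$ the criterion fails under $\wedge^2$-non-degeneracy alone.

For $n=1$ our hypothesis is $(I,J)\ne(0,0)$, which is optimal among the Petrov types for which \eqref{cspace} determines $U$. The additional case that needs a new argument here is $J\equiv0$, $I\neq 0$, in the holomorphic and split-signature settings. In Riemannian signature the four-dimensional statement already follows from the work of Gover and Nagy \cite{GNa} together with \cite[Corollary 16.29]{Besse}.

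\subsection*{Compatible metrics}
Compatible metrics correspond to non-degenerate solutions of an overdetermined linear system \cite{Frost}, whose prolongation \cite{HSSS} yields algebraic obstructions \cite[\S6]{Moy}. The first of these is that $\Psi$ be Hamiltonian. In \S\ref{metrics} we prove that, for $n\ge2$ and under a Zariski open condition on $\Psi$, this first obstruction is the only one. The criterion involves no derivative of the curvature, and it has no counterpart for $n=1$, where every $\Psi$ is Hamiltonian.

We begin in \S\ref{calculus} with the calculus of Weyl connections that need not come from a scale.

\section{Calculus of non-closed Weyl connections}\label{calculus}
Let $X$ be a TFG. Thus $TX\cong S\otimes S'$, where $S$ and $S'$ have ranks $2n$ and $2$, and some pair of connections on $S$ and $S'$ induces a torsion-free connection on $TX$. For $n=1$ we also require anti-self-duality. We fix an isomorphism $\wedge^{2n}S\cong\wedge^2S'$, which loses no Einstein scales or compatible metrics \cite[\S\S5, 8]{Moy}.

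We work holomorphically, but every proof applies to smooth real forms after complexifying the bundles. A \emph{quaternionic manifold} is a real form on which complex conjugation is $j\otimes j$, for antilinear maps $j$ of $S$ and $S'$ with $j^2=-1$.

We use both abstract indices and index-free notation. Latin letters $u,\dots,z$ denote elements of $S$, the letters $\pi,\rho,\kappa$ denote elements of $S'$, and $x\pi$ is the tangent vector $x\otimes\pi$. We write $\epsilon(\pi,\rho)=\pi\wedge\rho$, and we suppress factors of the line bundle $\wedge^2S'$ from the notation.

\begin{defn}[Weyl connections]
A Weyl connection is a pair of connections on $S$ and $S'$ that preserves the isomorphism $\wedge^{2n}S\cong\wedge^2S'$ and is torsion-free on $TX$. It is \emph{closed} if it is flat on $\wedge^2S'$.
\end{defn}
Each \emph{scale}, that is, each trivialisation of $\wedge^2S'$, is parallel for exactly one Weyl connection \cite[Theorem 2.4]{BE91}. It follows that the Weyl connections are obtained from any one of them by
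\begin{equation}\label{change}
\hat\nabla_{x\pi}z=\nabla_{x\pi}z+U(z\pi)x,\qquad
\hat\nabla_{x\pi}\kappa=\nabla_{x\pi}\kappa+U(x\kappa)\pi ,
\end{equation}
where $U$ is an arbitrary $1$-form. If $\nabla$ is closed, then $\hat\nabla$ is closed if and only if $dU=0$. The following standard formulae are derived from those for a scale in Appendix \ref{bianchiapp}.

\begin{prop}[Curvature and Bianchi identities]\label{curv}
A Weyl connection has a Schouten tensor $P\in\Gamma(T^*X\otimes T^*X)$ and a Cotton spinor $Y_{BCDA'}=Y_{(BCD)A'}$ such that, for $a=x\pi$ and $b=y\rho$,
\begin{align}
R(a,b)z&=\epsilon(\pi,\rho)\Psi(x,y,z)+P(b,z\pi)x-P(a,z\rho)y,\label{RS}\\
R(a,b)\kappa&=P(b,x\kappa)\pi-P(a,y\kappa)\rho,\label{RH}\\
(\nabla_aP)(b,z\kappa)-(\nabla_bP)(a,z\kappa)&=\epsilon(\pi,\rho)Y(x,y,z;\kappa),\label{cotton}\\
\nabla_{AA'}\Psi_{BCD}{}^E-\nabla_{BA'}\Psi_{ACD}{}^E&=\delta_A^EY_{BCDA'}-\delta_B^EY_{ACDA'}.\label{bianchi}
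\end{align}
The Weyl curvature $\Psi_{BCD}{}^E$ is symmetric in $BCD$, trace-free and independent of the Weyl connection, and $P$ is determined linearly by the Ricci tensor. Under \eqref{change},
\begin{equation}\label{Ychange}
\hat Y_{BCDA'}=Y_{BCDA'}+U_{EA'}\Psi_{BCD}{}^E .
\end{equation}
If $Y=0$, then
\begin{equation}\label{PPsi}
P(x\pi,\Psi(y,z,w)\kappa)=P(y\pi,\Psi(x,z,w)\kappa).
\end{equation}
\end{prop}
The trace of \eqref{RH} shows that $\nabla$ is closed if and only if $P$ is symmetric. A scale is an \emph{Einstein scale} \cite{BE91} if the part $\Phi_{ABA'B'}$ of $P_{AA'BB'}$ that is symmetric in $A,B$ vanishes. We call a Weyl connection \emph{Cotton-flat} if $Y=0$. The trace of \eqref{bianchi} is $\nabla_{EA'}\Psi_{BCD}{}^E=(2n-1)Y_{BCDA'}$. So, by \eqref{Ychange}, solutions of \eqref{cspace} correspond to Cotton-flat Weyl connections. By \eqref{bianchi}, the untraced form of \eqref{cspace} used in \cite[\S8]{Moy} is equivalent to it.

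\begin{defn}[The obstruction $\B$]
As in \cite{Moy}, $X$ is \emph{weakly non-degenerate} if the map $\phi_E\mapsto\phi_E\Psi_{BCD}{}^E$ is injective at each point, or equivalently if the values of $\Psi$ span $S$. The image is then a subbundle $W\subset\odot^3S^*$, and we define $\B$ to be the class of $\nabla_{EA'}\Psi_{BCD}{}^E$ in $(\odot^3S^*/W)\otimes S'^*$.
\end{defn}
By \eqref{Ychange}, $\B$ does not depend on the Weyl connection. It vanishes if and only if there is a Cotton-flat Weyl connection, and this connection is then unique. In particular it is real on a real form.

\begin{defn}[The space $\K$]
At each point, let $\K$ be the space of bilinear forms $p$ on $S$ for which
\[
f_p(x,y,z,w):=p(x,\Psi(y,z,w))
\]
is totally symmetric. We say that $\Psi$ is \emph{Hamiltonian} if $\K$ contains a symplectic form. A \emph{triple direction} is a non-zero $v\in S$ with $\Psi(v,v,\cdot)=0$.
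\end{defn}
Write $\Psi(x)=\Psi(x,x,x)$ and $f_p(x)=f_p(x,x,x,x)$. Then $df_p=4p(\cdot,\Psi(x))$ on each fibre of $S$, which explains the word Hamiltonian. A skew form lies in $\K$ exactly when it is annihilated by all the endomorphisms $\Psi(x,y,\cdot)$. If $p\in\K$ is non-degenerate, the triple directions are the points of multiplicity at least three of the quartic $f_p=0$.

The space $\K$ plays the part of the space $\mathcal E_W$ of \cite{GNa}. Equation \eqref{PPsi} says that for a Cotton-flat connection
\begin{equation}\label{PinK}
P\in\K\otimes S'^*\otimes S'^* .
\end{equation}
Moy's $\wedge^2$-non-degeneracy is the condition that $\K$ contains no non-zero symmetric form.

\section{Cotton-flat connections and Einstein scales}\label{scales}
We first show that closedness need never be checked separately. For $n=1$ the corresponding step in \cite{Moy} uses Calderbank's theorem on the Faraday curvature of ASD Einstein-Weyl spaces \cite{Cal}.

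\begin{prop}[Skew Schouten tensors]\label{skew}
If $P_{AA'BB'}$ is skew in $A,B$, then the Weyl connection is Cotton-flat and closed, so it comes locally from an Einstein scale.
\end{prop}
\begin{proof}
The tensor $\nabla_aP$ is skew in the same two indices. Setting $x=y=z$ in \eqref{cotton} therefore gives $Y=0$.

Let $a,b,c$ lie in one $\alpha$-plane $S\otimes\pi$. Then $(\nabla_aP)(b,c)$ is symmetric in $a,b$ and skew in $b,c$, so it is zero. The covariant tensors that vanish on every $\alpha$-plane form a parallel subbundle, so $\nabla\nabla P$ also vanishes on $\alpha$-planes. The Ricci identity gives
\[
P(R(a,b)a,b)+P(a,R(a,b)b)=0 .
\]
On an $\alpha$-plane $P$ is skew, and \eqref{RS}, \eqref{RH} give
\[
R(a,b)c=P(b,c)a-P(a,c)b-2P(a,b)c .
\]
Thus $R(a,b)a=-3P(a,b)a$ and $R(a,b)b=-3P(a,b)b$, and so $6P(a,b)^2=0$. We have shown that $P(x\pi,y\pi)=0$ for all $x,y,\pi$. Hence $P$ is skew in its primed indices too, and is a symmetric tensor on $X$.
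\end{proof}

In particular an Einstein scale is Cotton-flat. We next deal with $\dim\K\ge2$, using Harrison's centre of a form \cite{Har}.

\begin{lemma}[Splitting of the Weyl curvature]\label{centre}
Suppose that $\K$ has constant rank at least two and a non-degenerate section $p$, and that $\Psi$ has no triple direction. Then locally $S=S_1\oplus S_2$ for non-zero subbundles with $\Psi(S_1,S_2,\cdot)=0$.
\end{lemma}
\begin{proof}
Put $f=f_p$ and $Z=\{M\in\operatorname{End}S: p(M\cdot,\cdot)\in\K\}\cong\K$. An endomorphism lies in $Z$ exactly when it can be moved from any argument of $f$ to any other. For $M,N\in Z$,
\[
f(MNx,y,z,w)=f(x,My,Nz,w)=f(NMx,y,z,w).
\]
A non-zero vector in the kernel of $f$ would be a triple direction, so $MN=NM$. Also $f(MNx,y,z,w)=f(x,NMy,z,w)$, so $MN\in Z$. If $N^2=0$, then $f(Nx,Nx,\cdot,\cdot)=0$ for all $x$, and so $N=0$. Each fibre of $Z$ is thus a commutative unital algebra without nilpotents, of dimension at least two, and it contains an idempotent other than $0$ and $1$.

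Extend such an idempotent to a local section of $Z$, and let $e$ be the spectral projection of this section for the eigenvalues near $1$. Then $e$ is an idempotent section of $Z$, and $f(ex,(1-e)y,\cdot,\cdot)=0$. Take $S_1=\operatorname{im}e$ and $S_2=\ker e$.
\end{proof}

The next proposition is a higher-dimensional form of Brans's theorem that a vacuum Weyl tensor of type I cannot have an identically vanishing eigenvalue \cite{Brans}. See \cite[\S4]{GNa} for a Riemannian version in dimension four.

\begin{prop}[Split curvature]\label{split}
Let $X$ be weakly non-degenerate and satisfy the hypotheses of Lemma \ref{centre}. Then a Cotton-flat Weyl connection has $P=0$.
\end{prop}
\begin{proof}
Let $E_i$ be the span of $\Psi(S_i,S_i,S_i)$. Weak non-degeneracy gives $E_1+E_2=S$. Since $p(S_2,E_1)=p(S_1,E_2)=0$, we have $\dim E_i\le\dim S_i$. Hence $S=E_1\oplus E_2$ and $\dim E_i=\dim S_i$.

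Fix any section $\pi$ of $S'$ and write $\nabla_x$ for $\nabla_{x\pi}$. By \eqref{bianchi}, $\nabla\Psi$ is symmetric in its four unprimed arguments. Let $x,y,z$ be sections of $S_1$ and $u,v,w$ sections of $S_2$. Differentiating $\Psi(S_1,S_2,\cdot)=0$ gives
\[
\Psi(\nabla_uv,x,y)=-(\nabla_u\Psi)(v,x,y)=-(\nabla_x\Psi)(y,u,v)=\Psi(\nabla_xy,u,v).
\]
The left side lies in $E_1$ and the right side in $E_2$, so both vanish. The $S_1$-component of $\nabla_uv$ is therefore in the kernel of $\Psi$, and it is zero because there is no triple direction.

Thus $S_2$ is parallel along the distribution $S_2\otimes S'$. This distribution is involutive, since $\nabla$ is torsion-free. It follows that $R(u\pi,v\rho)w\in S_2$, and \eqref{RS} gives $\Psi(u,v,w)\in S_2$. So $E_2=S_2$. In the same way $S_1$ is parallel along $S_1\otimes S'$, and $E_1=S_1$.

Next,
\[
(\nabla_u\Psi)(x,y,z)=(\nabla_x\Psi)(u,y,z)=-\Psi(\nabla_xu,y,z)\in S_1 .
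\]
As $\Psi(\cdot,S_1,S_1)\subset S_1$, the Leibniz rule gives $\nabla_u(\Psi(x,y,z))\in S_1$. The sections $\Psi(x,y,z)$ span $S_1$, so $S_1$ is parallel in all directions. So is $S_2$, by symmetry. Hence
\[
R(x\pi,u\rho)v=P(u\rho,v\pi)x-P(x\pi,v\rho)u
\]
lies in $S_2$, which forces $P(u\rho,v\pi)=0$. Similarly $P(x\rho,y\pi)=0$. Finally, every $q\in\K$ has $q(S_1,E_2)=q(S_2,E_1)=0$, so the mixed components of $P$ vanish by \eqref{PinK}.
\end{proof}

When $\K$ has rank one, \eqref{PinK} gives $P(x\pi,y\rho)=p(x,y)h(\pi,\rho)$, which we write as $P=p\otimes h$.

\begin{defn}[Exceptional forms]
A form $p\in\K$ is \emph{exceptional} if it is degenerate, it is not skew, and $f_p$ is the square of a quadratic form.
\end{defn}

\begin{prop}[Decomposable Schouten tensors]\label{decomp}
Let $X$ be weakly non-degenerate. Suppose that a Cotton-flat Weyl connection has $P=p\otimes h$, with $p$ nowhere zero and $h$ non-degenerate. Then at each point $p$ is skew or exceptional.
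\end{prop}
\begin{proof}
By \eqref{PinK}, $p\in\K$. Take a frame $\pi,\rho$ of $S'$, and choose $\kappa$ with $h(\pi,\kappa)=0$ and $h(\rho,\kappa)=1$. Equation \eqref{cotton} reads
\[
(\nabla_{x\pi}p)(y,z)+p(y,z)(\nabla_{x\pi}h)(\rho,\kappa)=p(x,z)(\nabla_{y\rho}h)(\pi,\kappa).
\]
There is a similar equation with $\pi$ and $\rho$ exchanged. By linearity there are $1$-forms $\lambda$ and $U$ such that, for all $\pi$,
\[
(\nabla_{x\pi}p)(y,z)=\lambda(x\pi)p(y,z)+U(y\pi)p(x,z).
\]
Let $\tilde\nabla=\hat\nabla+\lambda$ on $S$, with $\hat\nabla$ as in \eqref{change}. Then $d(p(y,z))=p(\tilde\nabla y,z)+p(y,\nabla z)$, and so
\[
p(\tilde R(a,b)y,z)+p(y,R(a,b)z)=0 .
\]
Put $a=x\pi$, $b=x\rho$ and $y=x$, with $\epsilon(\pi,\rho)=1$. By \eqref{RS}, $\tilde R(a,b)x-\Psi(x)$ is $x$ times a quadratic form in $x$, and $R(a,b)z-\Psi(x,x,z)$ is a fixed multiple of $p(x,z)x$. Since $p(x,\Psi(x,x,z))=p(z,\Psi(x))$, we obtain at each point
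\begin{equation}\label{key}
\sigma(\Psi(x),z)=\psi(x)p(x,z),\qquad\text{where }\sigma(x,z):=p(x,z)+p(z,x),
\end{equation}
for some quadratic form $\psi$. If $\psi=0$, then $\sigma=0$ by weak non-degeneracy, and $p$ is skew.

Suppose that $\psi\ne0$. By \eqref{key}, $p(x,\cdot)$ is in the image of $\sigma$ for generic $x$, and hence for all $x$. Choose a linear map $L$ with $p(x,z)=\sigma(Lx,z)$. Then $p(\cdot,\ker\sigma)=0$ and $\Psi(x)-\psi(x)Lx\in\ker\sigma$. Therefore
\[
p(z,\Psi(x))=\psi(x)\sigma(Lz,Lx).
\]
With $g(x)=\sigma(Lx,Lx)$ this gives $f_p=\psi g$ and $df_p=2\psi\,dg$, so $g\,d\psi=\psi\,dg$. Weak non-degeneracy gives $f_p\ne0$. Hence $\psi=cg$ for a constant $c$, and $f_p=cg^2$ is a square.

It remains to show that $p$ is degenerate. If it is not, then $\ker\sigma=0$ and $\Psi(x)=\psi(x)Lx$. The symmetric part of $p$ is $\frac12\sigma$, so $L-\frac12$ is $\sigma$-skew. Thus $\tr L=n$ and $d\psi(Lx)=2c\,\sigma(Lx,L^2x)=\psi(x)$. The vector field $\Psi(x)$ then has divergence $(n+1)\psi\ne0$, although $\Psi$ is trace-free.
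\end{proof}

We can now prove the main result.

\begin{thm}[Third-order criterion for Einstein scales]\label{main}
Let $X$ be a weakly non-degenerate TFG of dimension $4n$, $n\ge1$. Suppose that one of the following holds throughout a dense open subset:
\begin{enumerate}
\item[(a)] every element of $\K$ is skew;
\item[(b)] $\Psi$ is Hamiltonian and has no triple direction;
\item[(c)] $X$ is a quaternionic manifold, $\dim\K\le1$, and $\K$ contains no exceptional form.
\end{enumerate}
Then $X$ has an Einstein scale near each point if and only if $\B=0$. In that case the algebraic solution $U$ of \eqref{cspace} is closed, and the Einstein scale is unique up to a constant factor.
\end{thm}
\begin{proof}
An Einstein scale is Cotton-flat, which gives necessity and uniqueness. Suppose that $\B=0$, and let $\nabla$ be the Cotton-flat Weyl connection. By Proposition \ref{skew} and continuity, it is enough to show that $P_{AA'BB'}$ is skew in $A,B$ on a dense set. We may therefore assume that $\K$ has constant rank.

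In case (a) the claim follows from \eqref{PinK}. In case (b), either $\K$ has rank one and (a) holds, or it has larger rank and $P=0$ by Proposition \ref{split}.

In case (c), either $\K=0$ and $P=0$, or $P=p\otimes h$ with $p$ spanning $\K$. As $P$ is real, the space
\[
\{\pi: h(\pi,\cdot)=0\}=\{\pi:P(x\pi,\cdot)=0\text{ for all }x\}
\]
is $j$-invariant, so it is not a line. At each point $h$ is thus zero or non-degenerate. On the open set where it is non-degenerate, $p$ is skew by Proposition \ref{decomp}.
\end{proof}

\begin{rem}
Condition (b) holds whenever $\Psi$ is Hamiltonian with a smooth quartic. Condition (a) holds on the Zariski open set where $\K=0$, and the Einstein scale then has $P=0$. For $n\ge2$ this set is non-empty. Indeed, take $\Psi(x)^i=x_{i+1}^2x_{i+2}$, with indices modulo $2n$. No quartic monomial has all its first derivatives in the span of these monomials, so no non-zero quartic does.
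\end{rem}

For $n=1$ every $\Psi$ is Hamiltonian, and $\K$ is spanned by $\epsilon_{AB}$ and the kernel of $\Psi_{AB}{}^{CD}$ on symmetric spinors. So (a) is the condition $J\ne0$, where
\[
I=\Psi_{ABCD}\Psi^{ABCD},\qquad J=\Psi_{AB}{}^{CD}\Psi_{CD}{}^{EF}\Psi_{EF}{}^{AB}.
\]
A binary quartic has a root of multiplicity at least three exactly when $I=J=0$. If it has no such root, then $\Psi$ is weakly non-degenerate. Case (b) therefore gives:

\begin{cor}[Conformally Einstein ASD structures]\label{four}
Let $(X,[g])$ be an ASD conformal structure on which $I$ and $J$ have no common zero. It is locally conformally Einstein if and only if the four binary cubics
\[
\Psi_{BCD}{}^{0},\quad\Psi_{BCD}{}^{1},\quad\nabla_{E0'}\Psi_{BCD}{}^{E},\quad\nabla_{E1'}\Psi_{BCD}{}^{E}
\]
span a two-dimensional space at each point.
\end{cor}
This is the rank condition of \cite[\S3]{DT}, which for $I\ne0$ is the vanishing of the Bailey-Eastwood invariant. The corollary covers Petrov types I, II and D. The only other weakly non-degenerate type is III, and there the conclusion fails, by the Nil example of \cite[Example 3.7]{Moy}. In type III the space $\K$ has dimension two, so \eqref{PinK} and Proposition \ref{skew} leave just four scalar conditions beyond $\B=0$.

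\section{Symmetric spaces without Einstein scales}\label{examples}
We now show that exceptional forms occur and that they defeat the criterion. We use the following classical fact \cite[Chapter XI]{KN}. Suppose that $R\in\wedge^2\mathfrak m^*\otimes\operatorname{End}\mathfrak m$ satisfies the first Bianchi identity and is annihilated by every $R(a,b)$. Then it is the curvature at the origin of a symmetric space, whose connection is torsion-free, has parallel curvature, and has holonomy algebra spanned by the $R(a,b)$.

Our examples come from letting the pairing in the curvature of the Wolf space $Gr_2(\mathbb C^{n+2})$ degenerate, in the spirit of the homotopes of \cite{BB}. For other Grassmannian symmetric spaces, see \cite{ZZ}.

\begin{exmp}[Degenerate Wolf spaces]\label{wolf}
Let $n\ge2$ and let $V=V_+\oplus V_-$ have dimension $2n$. Let $s\ne0$ be a symmetric bilinear form for which $V_+$ and $V_-$ are isotropic. The involution $\tau$ that equals $\pm1$ on $V_\pm$ is then $s$-skew. Put
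\[
k=\frac{\dim V_+-\dim V_-}{2n+2},\qquad N=\tau-k,\qquad p(x,y)=s(Nx,y),
\]
and define
\begin{equation}\label{model}
\Psi(x,y,z)=s(x,y)Nz+s(y,z)Nx+s(x,z)Ny,\qquad P=p\otimes\epsilon .
\end{equation}
The trace of $\Psi(x,y,\cdot)$ is $(\tr\tau-(2n+2)k)s(x,y)=0$.

Define $R$ on $\mathfrak m=V\otimes\mathbb C^2$ by \eqref{RS} and \eqref{RH}. It satisfies the first Bianchi identity. For the $\Psi$-term this holds because $\epsilon(\pi,\rho)\kappa$ has vanishing cyclic sum. The $P$-terms of $R(a,b)c$ have the form $Q_b(a,c)-Q_a(b,c)$, where $Q_b(x\pi,z\kappa)=P(b,z\pi)x\kappa+P(b,x\kappa)z\pi$ is symmetric in its two arguments, so their cyclic sum vanishes as well.

Substituting \eqref{model} gives
\[
R(x\pi,y\rho)=\epsilon(\pi,\rho)\,r_{x,y}\otimes1-s(\tau x,y)\,1\otimes r'_{\pi,\rho},
\]
where $r'_{\pi,\rho}\kappa=\epsilon(\pi,\kappa)\rho+\epsilon(\rho,\kappa)\pi$ and
\[
r_{x,y}z=s(x,y)\tau z+s(y,z)\tau x+s(x,z)\tau y-s(\tau y,z)x-s(\tau x,z)y .
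\]
If $x,y$ both lie in $V_+$, or both in $V_-$, then $r_{x,y}=0$. If $x\in V_+$ and $y\in V_-$, then
\[
r_{x,y}z=s(x,y)\tau z+2s(y,z)x-2s(x,z)y ,
\]
which is $s$-skew and commutes with $\tau$. Also $r'_{\pi,\rho}$ is trace-free. Thus $R(a,b)$ annihilates $s$, $\tau$ and $\epsilon$, and so it annihilates $R$.

The holonomy of the resulting symmetric space preserves the tensor product decomposition, so near the origin the space is a TFG. Its connection is a Weyl connection, after adding opposite multiples of the identity to the connections on $S$ and $S'$. The Schouten tensor is determined by the Ricci tensor, so the Schouten and Weyl tensors are parallel and given by \eqref{model}. In particular the connection is Cotton-flat.
\end{exmp}

\begin{thm}[$\wedge^2$-non-degeneracy is not sufficient]\label{counter}
For every $n\ge2$ there is a $\wedge^2$-non-degenerate TFG of dimension $4n$ on which \eqref{cspace} has a unique solution, that solution is not closed, and no open set has an Einstein scale. For $n\ge3$ there is a quaternionic manifold with these properties.
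\end{thm}
\begin{proof}
Take Example \ref{wolf} with $\dim V_+\ne\dim V_-$, so that $0<|k|<1$. Write $s(x)=s(x,x)$. Since $N$ is invertible and $\Psi(x)=3s(x)Nx$, the structure is weakly non-degenerate, and $W$ consists of the cubics divisible by $s(x)$.

Let $q\in\K$. All first derivatives of $f_q$ are divisible by $s(x)$. By Euler's identity $f_q=s(x)g(x)$ for a quadratic form $g$, and then $s(x)$ divides $g\,ds$. The form $s$ has rank at least two, so $s(x)$ is square-free, and therefore it divides $g$. Hence $f_q$ is a multiple of $s(x)^2$. The map $q\mapsto f_q$ is injective, and $p\in\K$ by \eqref{PinK}, so $\K$ is spanned by $p$.

The skew part $s(\tau\cdot,\cdot)$ of $p$ is non-zero, so the structure is $\wedge^2$-non-degenerate. The symmetric part $-ks$ is also non-zero, so $P=p\otimes\epsilon$ is not symmetric. The unique Cotton-flat connection is thus nowhere closed, and there is no Einstein scale.

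For $n\ge3$ take $\dim V_+=2n-2$ and $\dim V_-=2$. Choose quaternionic structures $j$ on $V_\pm$ and $\mathbb C^2$, and choose $s$ and $\epsilon$ so that $s(jx,jy)=\overline{s(x,y)}$ and $\epsilon(j\pi,j\rho)=\overline{\epsilon(\pi,\rho)}$. Then $R$ is real for $j\otimes j$, and the corresponding real symmetric space is a quaternionic manifold.
\end{proof}
In these examples $\dim\K=1$, so the last requirement in Theorem \ref{main}(c) cannot be dropped.

\section{An algebraic criterion for compatible metrics}\label{metrics}
Throughout this section $n\ge2$. A metric is \emph{compatible} if it has the form $\eta_{AB}\eta_{A'B'}$, with both factors skew, and its Levi-Civita connection is a Weyl connection. That connection is then an Einstein scale, and $\Psi(x,y,\cdot)$ annihilates $\eta_{AB}$; see \cite{BE91} and \cite[\S\S6, 8]{Moy}. So $\eta_{AB}\in\K$, and $\Psi$ is Hamiltonian.

We prove a converse. The idea of using the Bianchi identity to show that a generic connection with metric-like curvature is metric goes back at least to \cite{Edgar}. Here the connection has to be found as well.

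Let $\partial_A$ denote differentiation on a fibre of $S$. For a tensor $t_{AB}(x)$ with polynomial entries, put
\begin{equation}\label{SV}
(\mathcal Dt)_{ABCD}=\partial_C\partial_Dt_{AB}-\partial_A\partial_Dt_{CB}-\partial_B\partial_Ct_{AD}+\partial_A\partial_Bt_{CD}.
\end{equation}
On symmetric tensors this is the Saint-Venant operator. It kills $\lambda_A\partial_Bf$ and $\lambda_B\partial_Af$ for every constant covector $\lambda$ and every polynomial $f$.

\begin{defn}[Rigidity]
We call $\Psi$ \emph{rigid} if:
\begin{enumerate}
\item[(R1)] the tensors $T_{ABE}=T_{(AB)E}$ with $\mathcal D(T_{ABE}\Psi(x)^E)=0$ form a space of dimension at most $2n$;
\item[(R2)] no non-zero $3$-form on $S$ is annihilated by all the endomorphisms $\Psi(x,y,\cdot)$.
\end{enumerate}
\end{defn}
Both conditions are lower bounds on the rank of a matrix that is linear in $\Psi$, so rigidity is Zariski open. The following is proved in Appendix \ref{rigidapp}.

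\begin{lemma}[Generic Hamiltonian curvature is rigid]\label{generic}
For every $n\ge2$, the Weyl curvature \eqref{model} with $s$ non-degenerate is Hamiltonian and rigid. Consequently the quartics with rigid Hamiltonian vector field form a non-empty Zariski open set.
\end{lemma}

\begin{thm}[Pointwise criterion for metrisability]\label{metric}
Let $n\ge2$, and let $X$ be a TFG whose Weyl curvature is rigid at each point. Then $X$ has a compatible metric near each point if and only if $\Psi$ is Hamiltonian at each point. The metric is unique up to a constant factor.
\end{thm}
\begin{proof}
Necessity was noted above, so suppose that $\Psi$ is Hamiltonian.

We first record two consequences of (R1). If $\phi_E\Psi(x)^E=0$ with $\phi\ne0$, then all of $\odot^2S^*\otimes\phi$ solves the equation in (R1), and this space is too large. So $X$ is weakly non-degenerate. Next let $\eta\in\K$ be symplectic. The tensors $\lambda_{(A}\eta_{B)E}$ form a $2n$-dimensional space of solutions, so they are all the solutions. For $p\in\K$ and $\mu\ne0$, the tensor $\mu_{(A}p_{B)E}$ is also a solution, and hence $\mu(x)p(x,\cdot)=\lambda(x)\eta(x,\cdot)$ for some $\lambda$. A generic vector is thus an eigenvector of $\eta^{-1}p$, so $p$ is a multiple of $\eta$. Therefore $\K$ is a line bundle, and we let $\eta$ be a nowhere vanishing local section.

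Take any Weyl connection. Contract every primed index with a fixed $\pi$, and omit it. Put $f=f_\eta$ and
\[
T_{ABE}=\nabla_A\eta_{BE},\qquad t_{AB}(x)=T_{ABE}\Psi(x)^E-\eta_{AB}Y(x),
\]
where $Y(x)=Y(x,x,x;\pi)$. Differentiating $f_{BCDG}=\eta_{BE}\Psi_{CDG}{}^E$ and using \eqref{bianchi} gives
\[
6(\nabla_Af_{BCDG}-\nabla_Cf_{BADG})=\partial_D\partial_G(\partial_Ct_{AB}-\partial_At_{CB}).
\]
The left side is symmetric in $B,D$. Since $t$ is homogeneous of degree three, it follows that $\mathcal Dt=0$. We also have $(\mathcal Dt^{\mathsf T})_{ABCD}=(\mathcal Dt)_{BADC}$, so $\mathcal D$ kills the symmetric and skew parts of $t$ separately.

For the symmetric part, (R1) gives $T_{(AB)E}=\lambda_{(A}\eta_{B)E}$. Hence
\begin{equation}\label{deta}
\nabla_A\eta_{BE}=\lambda_A\eta_{BE}+\Theta_{ABE},
\end{equation}
where $\Theta$ is skew in $A,B$ and in $B,E$, and so is a $3$-form. Under \eqref{change}, $\Theta$ changes by $U_A\eta_{BE}+U_B\eta_{EA}+U_E\eta_{AB}$. In view of the decomposition
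\begin{equation}\label{lefschetz}
\wedge^3S^*=\wedge^3_\circ S^*\oplus(S^*\wedge\eta),
\end{equation}
we may choose the Weyl connection so that $\Theta$ is $\eta$-trace-free for every $\pi$.

The term $\lambda_A\eta_{BE}\Psi(x)^E=\frac14\lambda_A\partial_Bf$ of $t$ is killed by $\mathcal D$. So $\mathcal D\omega=0$, where $\omega$ is the $2$-form on the fibre given by
\[
\omega_{AB}=\Theta_{ABE}\Psi(x)^E-Y(x)\eta_{AB}.
\]
With $(d\omega)_{CAB}=\partial_C\omega_{AB}+\partial_A\omega_{BC}+\partial_B\omega_{CA}$, we have
\[
(\mathcal D\omega)_{ABCD}=\partial_D(d\omega)_{CAB}-\partial_B(d\omega)_{CAD}.
\]
Thus $\partial_D(d\omega)_{CAB}$ is symmetric in $D,B$ and skew in $A,B$, so it vanishes. By homogeneity $d\omega=0$. Since $\Theta$ is constant on the fibre, Cartan's formula turns this into
\[
\mathcal L_{\Psi}\Theta=dY\wedge\eta .
\]
At a point $x$ of the fibre, the left side is obtained by acting on $\Theta$ with $3\Psi(x,x,\cdot)\in\mathfrak{sp}(\eta)$, so it is trace-free. By \eqref{lefschetz} both sides vanish. Condition (R2) gives $\Theta=0$. As $n\ge2$, wedging with $\eta$ is injective on $1$-forms, so $Y=0$.

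The connection is therefore Cotton-flat, and by Theorem \ref{main}(a) it is closed. By \eqref{deta} we have $\nabla\eta=\lambda\otimes\eta$, and $\lambda$ is closed because $\nabla$ is flat on $\wedge^{2n}S^*$. We may thus rescale $\eta$ to be parallel. Its product with a parallel section $\eta_{A'B'}$ of $\wedge^2S'^*$ is a compatible metric. Any other compatible metric has the same Levi-Civita connection, namely the Cotton-flat one, and its first factor lies in $\K$. So it is a constant multiple of this one.
\end{proof}

\section{Conclusion}
Under the hypotheses of Theorem \ref{main}, Einstein scales are detected by $\Psi$ and its divergence in every dimension. For $n\ge2$ and rigid curvature, compatible metrics are detected by $\Psi$ alone.

We have not classified all Cotton-flat Weyl connections. The simplest case left open is that of a holomorphic or split-signature structure for which $\K$ is spanned by a non-degenerate form $p$ that is not skew. By Proposition \ref{decomp}, a Cotton-flat connection that is not Einstein would then have $P=p\otimes h$ with $h$ of rank one on an open set. We do not know whether this happens.

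\appendix
\section{Bianchi identities}\label{bianchiapp}
\begin{proof}[Proof of Proposition \ref{curv}]
In a scale, the tractor connection on $S\oplus S'^*$ and its curvature are
\begin{equation}\label{tractor}
D=\nabla+\begin{bmatrix}0&\theta\\-P&0\end{bmatrix},\qquad
F=\begin{bmatrix}\Omega&0\\-d^\nabla P&0\end{bmatrix}.
\end{equation}
Here $\theta(x\pi)\mu=\mu(\pi)x$, $(P(a)z)(\kappa)=P(a,z\kappa)$ and $\Omega(x\pi,y\rho)=\epsilon(\pi,\rho)\Psi(x,y,\cdot)$, and $d^\nabla P$ has the form \eqref{cotton} with $Y$ totally symmetric; see \cite{BE91} and \cite[\S6]{Moy}.

For any $1$-form $U$, change the splitting by $(z^B,\mu_{B'})\mapsto(z^B,\mu_{B'}-U_{BB'}z^B)$. Then $D$ keeps the form \eqref{tractor}, with $\nabla$ replaced by \eqref{change} and
\[
\hat P_{AA'BB'}=P_{AA'BB'}-\nabla_{AA'}U_{BB'}+U_{AB'}U_{BA'} .
\]
The only block of $F$ that changes is the lower left one, which becomes $-d^\nabla P-U\Omega$. This proves \eqref{cotton} and \eqref{Ychange} for all Weyl connections. The diagonal blocks say that $R=\Omega+\theta\wedge P$ on $S$ and $R=P\wedge\theta$ on $S'^*$, and these are \eqref{RS} and \eqref{RH}. Taking a trace gives
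\[
\operatorname{Ric}(y\rho,z\kappa)=(2n+2)P(y\rho,z\kappa)-P(z\rho,y\kappa)-P(y\kappa,z\rho).
\]
The eigenvalues of this operator on $P$ are $2n$, $2n+2$ and $2n+4$, so it is invertible.

The Bianchi identity for $D$ contains the equations
\[
d^\nabla\Omega=\theta\wedge d^\nabla P,\qquad d^\nabla(d^\nabla P)=-P\wedge\Omega .
\]
Evaluate them on $(x\pi,y\pi,z\rho)$ and apply them to $w\in S$. The first gives \eqref{bianchi}, and when $Y=0$ the second gives \eqref{PPsi}.
\end{proof}

\section{A rigid Weyl curvature}\label{rigidapp}
\begin{proof}[Proof of Lemma \ref{generic}]
Put $m=2n\ge4$. As $s$ is non-degenerate, $k=0$ and $N=\tau$. The form $p=s(\tau\cdot,\cdot)\in\K$ is then symplectic. We raise and lower indices with $s$.

The trace of $\Psi(x,y,\cdot)$ over $x,y$ is $(m+2)\tau$. Acting as a derivation on $3$-forms, $\tau$ has only odd eigenvalues. This proves (R2).

For (R1) we must solve $\mathcal Dt=0$ for $t_{AB}=s(x,x)L_{ABC}x^C$, where $L_{ABC}=L_{BAC}$. Put $\alpha_C=L^A{}_{AC}$ and $\gamma_A=L_{AC}{}^C$. Contracting \eqref{SV} with $s^{CD}$ and reading off the coefficient of $x$ gives
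\begin{equation}\label{traced}
mL_{ABC}-L_{ACB}-L_{BCA}=-s_{AB}\alpha_C+s_{AC}(\gamma_B-\alpha_B)+s_{BC}(\gamma_A-\alpha_A).
\end{equation}
The left side is $(m+1)L_{ABC}-3L_{(ABC)}$. This operator has eigenvalues $m-2$ and $m+1$, so it is invertible, and it preserves the subspace of pure trace tensors. Hence
\[
L_{ABC}=s_{AC}\lambda_B+s_{BC}\lambda_A+s_{AB}\mu_C
\]
for covectors $\lambda$ and $\mu$. The $\lambda$-terms give a multiple of $\lambda_{(A}\partial_{B)}s(x,x)^2$, which is a solution, so we may subtract them. Then $\alpha=m\mu$ and $\gamma=\mu$. Contracting \eqref{traced} with $s^{AB}$ gives
\[
(m^2-2)\mu=(2-2m-m^2)\mu,\qquad\text{that is,}\qquad 2(m+2)(m-1)\mu=0 .
\]
So $\mu=0$, and the space of solutions has dimension $m$.
\end{proof}

\end{document}
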